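\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Superintegrable potentials for the generalized Zernike Hamiltonians:\\[3pt] classical and quantum integrals in any dimension}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the $d$-dimensional Hamiltonian
\[
H=\bp^2+\sum_{n=1}^N\gamma_n(\bq\cdot\bp)^n+V(\bq),\qquad \gamma_N\neq0,
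\]
which for $d=2$ and $V=0$ is the generalized Zernike system. When $V$ is homogeneous of degree $-2$, we construct the classical and quantum integrals of $H$ from those of $\bp^2+V$ and find their exact orders. For $N\ge3$ this gives every integral that is polynomial in the momenta, and $H$ is maximally superintegrable if and only if $\bp^2+V$ is. In particular, $H$ is maximally superintegrable, classically and quantum mechanically, for all $d$ and $N$, with arbitrary centrifugal terms or with a Calogero potential. We then drop all assumptions on the form of $V$. For $N\ge5$ we prove that, up to an additive constant, no other analytic potential makes the classical Hamiltonian maximally superintegrable. This fails for $N=3$ and $N=4$. Finally, we obtain for every $N$ the quantum symmetry algebra of the planar system, which was known for $N\le5$ and conjectured in general.
\end{abstract}

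\noindent MSC: 37J35, 70H06, 81R12, 17B80

\smallskip
\noindent Keywords: Superintegrable systems; Zernike system; Conformal mechanics; Centrifugal potentials; Calogero systems; Polynomial symmetry algebras

\tableofcontents

\section{Introduction}

Superintegrable Hamiltonians have mostly been studied in natural form, as a quadratic kinetic energy plus a potential~\cite{MPW}. The operator introduced by Zernike in optics~\cite{Zernike} is a well-known example with momentum-dependent terms. Its classical and quantum superintegrability were established in~\cite{PWY,PSWY}, and it is equivalent to the Higgs oscillator~\cite{Higgs,Fordy}. Blasco, Gutierrez-Sagredo and Herranz~\cite{BGH} found that it is the case $N=2$ of a family of planar classical systems that are superintegrable for every $N$.

Here we consider that family in dimension $d\ge2$ and with a potential:
\begin{equation}\label{H}
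H=\bp^2+V(\bq)+G(\bq\cdot\bp),\qquad G(x)=\sum_{n=1}^N\gamma_nx^n,\qquad \gamma_n\in\mathbb C,\quad \gamma:=\gamma_N\ne0 .
\end{equation}
Three of the problems left open in~\cite{BGH} are the addition of centrifugal terms $V=\sum_i\lambda_i/q_i^2$, the extension of the resulting system to any $d$, and the quantization.

Later work has dealt with $V=0$. Gonera, Gonera and Kosi\'nski~\cite{GGK} gave a short proof of classical superintegrability for any analytic $G$, and sketched its extension to any $d$. The classical planar symmetry algebra was found for all $N$ in~\cite{Review}, and separation of variables was studied in~\cite{KL}. Campoamor-Stursberg, Herranz, Latini, Marquette and Blasco~\cite{CHLMB} proved quantum superintegrability for $d=2$ and $N\le5$, and conjectured the symmetry algebra and the spectra for all $N$. For $N\le2$ the centrifugal and Calogero cases are flat or curved oscillators known to be superintegrable~\cite{MPW,BH,HLN}. For $N\ge3$ we know of no earlier superintegrable case with a nonconstant potential.

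This paper has two aims. The first is to find all the integrals of~\eqref{H}, classical and quantum, when $V$ is homogeneous of degree $-2$. This settles the three problems above, with integrals of the lowest possible order. The second is to show that the homogeneity of $V$ is forced: for $N\ge5$ there are no other classical maximally superintegrable cases, whatever the order of the integrals.

Our construction builds on two earlier ideas. It was observed in~\cite{GGK} that dilation-invariant rational integrals of $\bp^2$ commute with $\bp^2+G(\bq\cdot\bp)$, and that their poles can be cancelled by using the energy and the angular momentum. It is also known that the integrals of a conformal system generate $\mathfrak{sl}(2,\mathbb R)$ multiplets~\cite{HLNS,HKL}. We cancel the poles for an arbitrary multiplet, including the operator ordering, and prove that no integral is missed. The converse is in the spirit of the differential-algebraic obstructions to integrability~\cite{Morales}, although it uses no result of that theory.

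The paper is organized as follows. Section~\ref{s2} recalls the known planar result and fixes the framework. In Section~\ref{s3} we construct the integrals (Theorem~\ref{main}) and apply them to centrifugal (Theorem~\ref{centr}) and Calogero potentials. Section~\ref{s4} contains the classification of potentials (Theorem~\ref{class}). The quantum symmetry algebra and the eigenfunctions are given in Section~\ref{s5}, and the last section lists what remains open.

\section{The generalized Zernike system revisited}\label{s2}

The result that we extend is the following.

\begin{theorem}[\cite{BGH}]
For $d=2$, $V=0$ and any $N$, the classical Hamiltonian~\eqref{H} has an integral of order $\max(N,2)$ in the momenta that is functionally independent of $H$ and of the angular momentum.
\end{theorem}

\subsection{Classical and quantum integrals}

Let $\Omega\subset\mathbb R^d\setminus\{0\}$ be open and connected, and let $V$ be a complex-valued real-analytic function on $\Omega$. We denote by $\cA$ the algebra of polynomials in $\bp$ whose coefficients are such functions. The two cases are treated together by means of a constant $\eta$:
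\begin{itemize}
\item In the \emph{classical} case $\eta=0$, and $\{a,b\}$ is the Poisson bracket, with $\{q_i,p_j\}=\delta_{ij}$.
\item In the \emph{quantum} case $\eta=\ii\hbar$, $p_j=-\ii\hbar\,\partial/\partial q_j$, and $\{a,b\}=[a,b]/\eta$.
\end{itemize}
We write $\ord a$ for the order of $a$ in the momenta and $\sigma(a)$ for its part of highest order, which is the principal symbol in the quantum case. We put $\bar a=a$ in the classical case and $\bar a=\sigma(a)$ in the quantum one.

The \emph{integrals} of $H$ form the algebra $Z(H)=\{I\in\cA:\{H,I\}=0\}$. Integrals $I_1,\dots,I_r$ are \emph{independent} if $\bar I_1,\dots,\bar I_r$ are functionally independent. In both cases it suffices that the $\sigma(I_j)$ be functionally independent. For operators, this notion implies algebraic independence. The largest such $r$ is denoted by $\rk H$, and $H$ is \emph{maximally superintegrable} if $\rk H=2d-1$.

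Some intermediate expressions contain inverses. They belong to the field of fractions of $\cA$ or, in the quantum case, to the skew field of fractions of the Noetherian domain of differential operators with meromorphic coefficients~\cite{MR}. The bracket, the order and $\sigma$ extend to these fields.

\subsection{The $\mathfrak{sl}(2,\mathbb R)$ symmetry}

Until the end of Section~\ref{s3}, $V$ is homogeneous of degree $-2$, that is, $\bq\cdot\partial_{\bq}V=-2V$. The generators called $J_+,J_-,J_3$ in~\cite{BGH} become
\[
P=\bp^2+V,\qquad X=\bq^2,\qquad D=\tfrac12(\bq\cdot\bp+\bp\cdot\bq),
\]
with $\{D,P\}=2P$, $\{D,X\}=-2X$ and $\{X,P\}=4D$. Since $\bq\cdot\bp=D+d\eta/2$, we have
\[
H=P+F(D),\qquad F(x):=G(x+d\eta/2).
\]
With $L_{ij}=q_ip_j-q_jp_i$, the Casimir
\begin{equation}\label{S}
S=(D+\eta)^2-XP=\tfrac14(d-2)^2\eta^2-\sum_{i<j}L_{ij}^2-\bq^2V
\end{equation}
has order two and commutes with $P$, $D$ and $X$. For a polynomial $g$, let $\nabla g(x)=(g(x)-g(x-2\eta))/\eta$, which means $2g'(x)$ if $\eta=0$. Then
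\begin{equation}\label{rules}
g(D)P=P\,g(D+2\eta),\qquad \{P,g(D)\}=-(\nabla g)(D)\,P .
\end{equation}

Put $\delta=\{D,\cdot\}$, $e=\{P,\cdot\}$ and $f=\frac14\{\cdot,X\}$. These satisfy $[\delta,e]=2e$, $[\delta,f]=-2f$ and $[e,f]=\delta$. They raise the order by at most $0$, $1$ and $-1$, respectively. An element $a$ has \emph{weight} $\ell$ if $\delta a=\ell a$, so $p_i$ has weight $1$ and $q_i$ has weight $-1$. Let $Z_\ell$ be the space of integrals of $P$ of weight $\ell$. The next fact is essentially known~\cite{HLNS,HKL}.

\begin{lemma}\label{mult}
Every $w\in Z(P)$ is a sum of elements of $Z_\ell$, with integers $0\le\ell\le\ord w$, each of order at most $\ord w$. If $w\in Z_\ell$, the elements
\begin{equation}\label{v}
v_k=\frac{(\ell-k)!}{k!\,\ell!}\,f^kw,\qquad 0\le k\le\ell,
\end{equation}
have weight $\ell-2k$ and satisfy $\ord v_k\le\ord w-k$ and $\{P,v_k\}=v_{k-1}$, where $v_{-1}=0$. The elements of $Z_0$ commute with $X$.
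\end{lemma}

\begin{proof}
If $ew=0$, the commutation relations give $e^kf^kw=k!\,\delta(\delta-1)\cdots(\delta-k+1)w$. The left side vanishes for $k=\ord w+1$. Hence $w$ has the stated weight components. They are obtained by applying polynomials in $\delta$ to $w$, so they lie in $\ker e$ and have order at most $\ord w$. Since $f$ is locally nilpotent, a nonzero $w\in Z_\ell$ generates the irreducible module of dimension $\ell+1$, in which $ef^kw=k(\ell-k+1)f^{k-1}w$. The remaining claims follow.
\end{proof}

\section{Superintegrable Hamiltonians with a homogeneous potential}\label{s3}

We set $\nu=\max(N,2)=\ord H$. For $N\le2$ we count only those integrals that are finite sums of elements of integer weight. For $N\ge3$ we impose no restriction.

\subsection{Construction of all the integrals}

For $m\ge1$ consider the polynomials in commuting variables $h,s,x$
\[
\Psi_m=\prod_{k=0}^{m-1}\bigl(h-F(x+2k\eta)\bigr),\qquad
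\Pi_m=\prod_{k=1}^{m}\Bigl(\bigl(x+(2k-1)\eta\bigr)^2-s\Bigr),
\]
and divide the first by the second with respect to $x$:
\begin{equation}\label{div}
\Psi_m=\Theta_m\Pi_m+\psi_m,\qquad \deg_x\psi_m<2m .
\end{equation}
For a polynomial $\varphi=\sum_j\varphi_j(h,s)x^j$ we fix the ordering $\langle\varphi\rangle=\sum_j\varphi_j(H,S)D^j$, and we let $\nabla$ act on $x$. Given $w\in Z_{2m}$, with $v_k$ as in~\eqref{v}, we define
\begin{equation}\label{Iw}
I_w=\sum_{k=0}^{2m-1}\langle\nabla^k\psi_m\rangle\,P^{k-m}\,v_k .
\end{equation}
For $w\in Z_0$ we put $I_w=w$.

\begin{theorem}\label{main}
Let $d\ge2$ and $N\ge1$, and let $V$ be homogeneous of degree $-2$. The following hold in both the classical and the quantum case.

\noindent(i) For $0\ne w\in Z_{2m}$, the element $I_w$ belongs to $\cA$ and commutes with $H$. It equals $w$ plus terms of lower weight, and
\[
\ord I_w=\ord w+m(\nu-2).
\]
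(ii) Every integral of $H$ is uniquely a finite sum $I=\sum_mI_{w_m}$ with $w_m\in Z_{2m}$, and $\ord I=\max_m\ord I_{w_m}$.

\noindent(iii) $\rk H=\rk P$. In particular, $H$ is maximally superintegrable if and only if $\bp^2+V$ is.

\noindent(iv) If $N\ge3$, at most $2d-3$ integrals of order less than $N$ are independent.
\end{theorem}

We first show that every integral starts with an even integral of $P$.

\begin{lemma}\label{top}
A nonzero $I\in Z(H)$ is a sum of components of weights $0,2,\dots,2m$, for some $m\ge0$, whose top component $w\ne0$ lies in $Z_{2m}$. Moreover, $\ord I\ge\ord w+m(\nu-2)$.
\end{lemma}

\begin{proof}
Since $aD=Da-\eta\,\delta a$, we can write $\{F(D),a\}=\Gamma\delta a$ with
\[
\Gamma=\sum_{j\ge1}\frac{1}{j!}\,F^{(j)}(D)\,(-\eta\delta)^{j-1},
\]
where $D$ acts by left multiplication. The operator $\Gamma$ commutes with $\delta$. Its leading term is $N\gamma D^{N-1}$, so it is injective and raises the order by exactly $N-1$.

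The equation $\{H,I\}=0$ reads $\Gamma\delta I=-eI$. Put $I^{(0)}=I$ and $I^{(k+1)}=(\delta-2k)I^{(k)}$. Applying $(\delta-2)\cdots(\delta-2k)$ and using $\delta e=e(\delta+2)$, we get $\Gamma I^{(k+1)}=-eI^{(k)}$. Therefore
\begin{equation}\label{drop}
\ord I^{(k+1)}\le\ord I^{(k)}-(N-2).
\end{equation}
If $N\ge3$, then $I^{(k)}=0$ for large $k$, which gives the decomposition. If $N\le2$, the finitely many weight components satisfy $\ell\,\Gamma I_\ell=-eI_{\ell-2}$. Thus $I_\ell\neq0$ and $\ell\ne0$ imply $I_{\ell-2}\ne0$, and all weights are again even and nonnegative.

The part of weight $2m+2$ of the equation is $ew=0$. Finally, $I^{(m)}=2^mm!\,w$. The bound follows from~\eqref{drop} if $N\ge2$, and from $\ord I^{(m)}\le\ord I$ if $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The case $m=0$ is clear, so let $m\ge1$. For $0\le j\le 2m$ put
\[
b_j=\sum_{k=0}^{2m}(\nabla^kx^j)(D)\,P^{k-m}v_k .
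\]
Each term has weight zero. By~\eqref{rules} and Lemma~\ref{mult}, the sum $\{P,b_j\}$ telescopes to zero. So $b_j$ commutes with $P$ and $D$, and hence with $H$. Writing $\psi_m=\sum_j\psi_{m,j}(h,s)x^j$, we have
\begin{equation}\label{Ib}
I_w=\sum_j\psi_{m,j}(H,S)\,b_j ,
\end{equation}
and therefore $\{H,I_w\}=0$.

Next we show that the negative powers of $P$ cancel. The identities
\[
HP^k-P^kF(D+2k\eta)=P^{k+1},\qquad X^{k+1}P^{k+1}=X^kP^k\bigl((D+(2k+1)\eta)^2-S\bigr)
\]
follow from~\eqref{S} and~\eqref{rules}. By induction they give
\begin{equation}\label{key}
\langle\Psi_m\rangle=P^m,\qquad \langle\Pi_m\rangle=X^mP^m .
\end{equation}
Let $U_k=\langle\nabla^k\psi_m\rangle P^{k-m}$. By~\eqref{div} and~\eqref{key}, $U_0=1-\langle\Theta_m\rangle X^m\in\cA$. By~\eqref{rules}, we have $\{H,\langle\varphi\rangle\}=-\langle\nabla\varphi\rangle P$ for every $\varphi$, and $\{H,P^{k-m}\}=P^{k-m}g_k(D)$ for some polynomial $g_k$. Hence
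\[
U_{k+1}=U_k\,g_k(D)-\{H,U_k\}.
\]
Thus every $U_k$ lies in $\cA$, and so does $I_w=\sum_kU_kv_k$.

We have $\psi_m=h^m+{}$terms of lower degree in $h$. So the top weight component of~\eqref{Ib} is $P^mb_0=w$.

To bound the order, give $h,s,x$ the degrees $\nu,2,1$. Then $\Psi_m$ has degree $m\nu$ and $\Pi_m$ has degree $2m$, so $\psi_{m,j}$ has degree at most $m\nu-j$. Lemma~\ref{mult} gives $\ord b_j\le j-2m+\ord w$. Hence every term $H^aS^cb_j$ in~\eqref{Ib} has order at most $\ord w+m(\nu-2)$. Lemma~\ref{top} gives the opposite inequality for $I_w$.

(ii) Let $w$ be the top component of $I$. By Lemma~\ref{top} and (i), $\ord I_w\le\ord I$, and $I-I_w$ has smaller top weight. We conclude by induction.

(iii) Let $\mathbb B$ be the field generated by the functions $\bar w/\bar P^m$, with $w\in Z_{2m}$ and $m\ge0$. We claim that the $\bar I$, with $I\in Z(H)$, generate the field $\mathbb B(\bar H)$.

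Since $S\in Z_0$ and $P^mb_j\in Z_{2m}$, both $\bar S$ and $\bar b_j$ lie in $\mathbb B$. By (ii) and the proof of (i), $I$ is a linear combination of terms $H^aS^cb_j$ of order at most $\ord I$. Hence $\bar I\in\mathbb B(\bar H)$.

Conversely, let $w\in Z_{2m}$ with $m\ge1$, and let $\chi(h,s)$ be the resultant of $\Pi_m$ and $\Psi_m$ with respect to $x$. It is monic in $h$, so the top weight component of $\chi(H,S)$ is a power of $P$, and $\chi(H,S)\neq0$. Write $\chi=\alpha\Psi_m+\alpha'\Pi_m$ with polynomials $\alpha=\sum_j\alpha_j(h,s)x^j$ and $\alpha'$. By~\eqref{key},
\[
\chi(H,S)=\sum_j\alpha_j(H,S)P^mD^j+\langle\alpha'\rangle X^mP^m\in\cA P^m .
\]
So $\chi(H,S)$ and $\chi(H,S)P^{-m}w$ both lie in $Z(H)$. Taking their quotient shows that $\bar w/\bar P^m$ lies in the field generated by the $\bar I$. The claim is proved.

All elements of $\mathbb B$ Poisson-commute with $\bar P$ and $\bar D$. Neither $\bar H$ nor $\bar P$ commutes with both, so each of them is functionally independent of $\mathbb B$. If $r$ is the functional rank of $\mathbb B$, it follows that $\rk H=r+1$. Moreover, $\bar w^2\in\mathbb B(\bar P)$ for every $w\in Z_\ell$. By Lemma~\ref{mult}, we also have $\rk P=r+1$.

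(iv) If the top component $w$ of $I$ has weight $2m>0$, Lemmas~\ref{mult} and~\ref{top} give $\ord I\ge 2m+m(N-2)\ge N$. So an integral of order less than $N$ lies in $Z_0$. Then $\bar I$ Poisson-commutes with the three independent functions $\bar P,\bar D,\bar X$, which leaves at most $2d-3$ independent integrals.
\end{proof}

\subsection{Centrifugal and Calogero potentials}

Define polynomials $Q$, $A$ and $B$ by
\[
F(x)=Q(x,s)\bigl((x+\eta)^2-s\bigr)+A(s)+B(s)\,x .
\]

\begin{theorem}\label{centr}
Let $V=\sum_{i=1}^d\lambda_i/q_i^2$. For all $d\ge2$, $N\ge1$, $\gamma_n$ and $\lambda_i$, the Hamiltonian~\eqref{H} is maximally superintegrable, both classically and quantum mechanically. It commutes with
\begin{align}
I_i&=\bigl(1+Q(D,S)\,\bq^2\bigr)\Bigl(p_i^2+\frac{\lambda_i}{q_i^2}\Bigr)+\tfrac12B(S)\,(q_ip_i+p_iq_i),\label{Ii}\\
C_{ij}&=L_{ij}^2+\lambda_i\frac{q_j^2}{q_i^2}+\lambda_j\frac{q_i^2}{q_j^2},\nonumber
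\end{align}
and $\sum_iI_i=H-A(S)$. The $2d-1$ integrals $H$, $I_1$, $C_{1j}$ $(j\ge2)$ and $C_{2j}$ $(j\ge3)$ are independent. The $I_i$ have order $\nu$. For $N\ge3$ this is optimal: any $2d-1$ independent integrals include at least two of order $N$ or higher.
\end{theorem}

\begin{proof}
Up to a constant and a sign, $C_{ij}$ is the Casimir of the triple built from the $i$th and $j$th coordinates. It is the usual coalgebra integral~\cite{BH}, and it lies in $Z_0$.

Take $w=p_i^2+\lambda_i/q_i^2\in Z_2$. Then $v_1=-\frac14(q_ip_i+p_iq_i)$, $\psi_1=h-A-Bx$ and $\Theta_1=-Q$. So $U_0=1+Q(D,S)X$ and $U_1=-2B(S)$, and~\eqref{Iw} becomes~\eqref{Ii}. The sum rule follows from~\eqref{S}. The statements on orders follow from Theorem~\ref{main}.

It remains to prove independence. The $2d-3$ functions $\sigma(C_{1j})=L_{1j}^2$ and $\sigma(C_{2j})=L_{2j}^2$ are independent, because $L_{1j}$ and $L_{2j}$ are local Pl\"ucker coordinates for $\bq\wedge\bp$. They Poisson-commute with both $\bp^2$ and $\bq\cdot\bp$, while $\sigma(H)$ does not. So $\sigma(H)$ is independent of them.

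All these functions commute with $\Lambda=\sum_{i<j}L_{ij}^2$. It therefore suffices to show that $\sigma(I_1)$ does not. The flow of $\Lambda$ rotates $\bq$ and $\bp$ in the plane they span, so $p_1$ vanishes somewhere on each real orbit with $\Lambda\ne0$. By~\eqref{Ii}, the nonzero polynomial $\sigma(I_1)$ is divisible by $p_1$. Hence it cannot be constant on all these orbits.
\end{proof}

For $d=2$, $\lambda_i=0$ and $\eta=0$, formula~\eqref{Ii} reduces to that of~\cite{GGK}. As a quantum example, for $F(x)=\gamma x^3$ one has $Q=\gamma(x-2\ii\hbar)$ and $B=\gamma(s-3\hbar^2)$ in every dimension.

Theorem~\ref{main} also applies to potentials that are not separable. The auxiliary integrals in the next proof are of the type introduced by Wojciechowski~\cite{Woj}.

\begin{proposition}\label{calo}
Let $V$ be homogeneous of degree $-2$. Suppose that $P$ has $d$ integrals $w_i$ whose leading parts $\sigma(w_i)$ are independent polynomials in $\bp$ alone. Then $H$ is maximally superintegrable.
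\end{proposition}

\begin{proof}
By Lemma~\ref{mult} we may assume that $w_i\in Z_{\ell_i}$ with $\ell_i=\ord w_i$. Then $y_i=\ell_iDw_i+2Pfw_i$ commutes with $P$. By Euler's identity, its part of order $\ell_i+1$ is
\[
-\bp^2\,\bq_\perp\cdot\partial_{\bp}\sigma(w_i),\qquad \bq_\perp=\bq-(\bq\cdot\bp)\,\bp/\bp^2 .
\]
Locally, the $\sigma(w_i)$ determine $\bp$, and these $d$ functions then determine $\bq_\perp$. So $\rk P=2d-1$, and Theorem~\ref{main} applies.
\end{proof}

The hypothesis holds for the Calogero potentials $V=\sum_\alpha g_\alpha/(\alpha\cdot\bq)^2$. Here $\alpha$ runs over the positive roots of any finite reflection group and the couplings are invariant. In both the classical and the quantum case there are integrals whose leading parts are the basic invariants of the group~\cite{Heckman,Etingof}.

All these classical systems can also be read on the sphere and the hyperbolic space, as in~\cite{BGH}. Put $\kappa=-\gamma_2$ and $|\bq|=\mathrm S_\kappa(\rho)=\sin(\sqrt\kappa\rho)/\sqrt\kappa$, and let $\mathrm T_\kappa(\rho)=\tan(\sqrt\kappa\rho)/\sqrt\kappa$. Since $\bq^2V$ depends only on the angles,
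\[
H=p_\rho^2+\frac{\Lambda+\bq^2V}{\mathrm S_\kappa^2(\rho)}+\sum_{n\ne2}\gamma_n\bigl(\mathrm T_\kappa(\rho)\,p_\rho\bigr)^n .
\]

\section{Classification of the superintegrable potentials}\label{s4}

In this section $H$ is classical, so that $F=G$, and $V$ is an arbitrary analytic function on $\Omega$.

\begin{theorem}\label{class}
Let $d\ge2$ and $N\ge5$. The classical Hamiltonian~\eqref{H} is maximally superintegrable if and only if $V=c+V_0$, where $c$ is a constant, $V_0$ is homogeneous of degree $-2$, and $\bp^2+V_0$ is maximally superintegrable. The statement is false for $N=3$ and for $N=4$.
\end{theorem}

By Theorem~\ref{main}, for $N\ge5$ we need only show that maximal superintegrability forces $V-c$ to be homogeneous. The idea is that for large momenta the angles move much more slowly than the radius, and their displacement is given by Abel integrals. Polynomial constants of the motion force these integrals to be algebraic functions of the energy, and this determines the radial dependence of $V$.

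\subsection{Two limits of large momenta}

Let $t=\log|\bq|$ and $u=\mathrm e^{-2t}=1/\bq^2$. Let $\theta$ be local coordinates on the unit sphere, with conjugate momenta $\xi$, and write $y=(\theta,\xi)$. The momentum conjugate to $t$ is $D$, and
\[
H=F(D)+u\bigl(D^2+\Lambda(\theta,\xi)\bigr)+V(u,\theta).
\]
We complexify the variables and work on small polydiscs, which we shrink when necessary. Suppose that $H,I_1,\dots,I_{2d-2}$ are independent integrals. The kernel of their Jacobian matrix is spanned by the Hamiltonian vector field, whose $t$-component is $\partial_DH\ne0$. Therefore
\begin{equation}\label{Delta}
\Delta=\det\frac{\partial(H,I_1,\dots,I_{2d-2})}{\partial(D,y)}\not\equiv0 .
\end{equation}

\begin{lemma}\label{cont}
Let $N\ge3$.

\noindent(i) If $V$ continues analytically along a path in the $u$-plane that avoids $0$, for $\theta$ in a small polydisc, then so do all integrals. In particular, such a continuation preserves maximal superintegrability.

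\noindent(ii) If $V$ is a polynomial in $u$, the coefficients of every integral are polynomials in $u$ and $t$, with coefficients holomorphic in $\theta$.
\end{lemma}

\begin{proof}
Let $I^{[k]}$ be the part of $I$ of degree $k$ in $(D,\xi)$. The part of degree $k+N-1$ of $\{H,I\}=0$ expresses $N\gamma D^{N-1}\partial_tI^{[k]}$ linearly in the first derivatives of the $I^{[l]}$ with $l>k$. The coefficients involve only $u$, $D$, $\Lambda$ and the first derivatives of $\Lambda$ and $V$. So the coefficients of $I$ are obtained from the top down by quadratures in $t$. Both claims follow, since $\{H,I\}=0$ and~\eqref{Delta} persist under continuation.
\end{proof}

Let $E$ be the energy. We use two rescalings by a small parameter $\eps$. Each comes with an integer $\beta>0$ and a function $\varphi(u,y)$.
\begin{itemize}
\item[(A)] For $N\ge3$ and any $V$:
\[
(u,D,\xi,E)\mapsto(u,\ \eps^{-2}D,\ \eps^{-N}\xi,\ \eps^{-2N}E),\qquad \beta=N-2,\qquad\varphi=u\Lambda .
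\]
\item[(B)] For $V=\sum_{j=0}^kW_j(\theta)u^j$ with $W_k\not\equiv0$ and $\beta=(N-2)(k-1)-2>0$:
\[
(u,D,\xi,E)\mapsto(\eps^{-2N}u,\ \eps^{-2k}D,\ \eps^{-N(k-1)}\xi,\ \eps^{-2Nk}E),\qquad\varphi=u\Lambda+W_ku^k .
\]
\end{itemize}
In both cases $H=E$ becomes $\gamma D^N+\varphi+O(\eps)=E$, where the term $uD^2$ has acquired the factor $\eps^{2\beta}$. We solve this equation as a power series in $\eps$:
\[
D=\cD(u,y,E,\eps)=\cD_0+O(\eps),\qquad \cD_0=\bigl((E-\varphi)/\gamma\bigr)^{1/N}.
\]
With $t$ as the independent variable, the equations of motion are
\begin{equation}\label{flow}
\frac{\dd\theta}{\dd t}=-\eps^\beta\,\partial_\xi\cD,\qquad \frac{\dd\xi}{\dd t}=\eps^\beta\,\partial_\theta\cD .
\end{equation}
Fix $u_0$. The formal solution that takes the value $y$ at $u=u_0$ is $y+z$, where $z=\sum_{j\ge\beta}\eps^jz_j(u,y,E)$.

Let $\cM$ be the field of meromorphic functions of $(u,y)$. We say that a function is \emph{algebraic in $E$} if it is algebraic over $\cM(E)$.

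\begin{lemma}\label{alg}
If $H$ is maximally superintegrable, then in both (A) and (B) every $z_j$ is algebraic in $E$.
\end{lemma}

\begin{proof}
Rescale $I_1,\dots,I_{2d-2}$ and substitute $D=\cD$. In case (B) we use Lemma~\ref{cont}(ii), and we omit the shift $N\log\eps$ that the rescaling produces in the explicit variable $t$. This is allowed because $u$ and $t$ are algebraically independent and $H$ involves only $u$, so a constant shift of the explicit $t$ sends integrals to integrals.

We obtain a vector $\tilde I(u,y,E,\eps)$ of Laurent series in $\eps$, with coefficients in $\cM[\cD_0,\cD_0^{-1}]$, which is constant along~\eqref{flow}. Up to a sign and a power of $\eps$, $\det\partial_y\tilde I$ is the rescaled $\Delta/\partial_DH$ evaluated at $D=\cD$. This series is nonzero by~\eqref{Delta}, because $\cD_0$ is transcendental over $\cM$. Conservation of $\tilde I$ reads
\[
\sum_\alpha\frac{1}{\alpha!}\,\partial_y^\alpha\tilde I(u,y,E,\eps)\,z^\alpha=\tilde I(u_0,y,E,\eps).
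\]
All the series in this identity, except possibly $z$, have coefficients algebraic in $E$.

Let $\mathfrak d$ be any derivation of the field of meromorphic functions of $(u,y,E)$ that vanishes on $\cM(E)$. It then vanishes on all functions algebraic in $E$. Applying it to the coefficients of the identity gives
\[
(\partial_y\tilde I)(u,y+z,E,\eps)\;\mathfrak dz=0 .
\]
Since $z=O(\eps)$, the determinant of this matrix has the same leading coefficient as $\det\partial_y\tilde I$. Hence $\mathfrak dz=0$. In characteristic zero, an element killed by all derivations over a subfield is algebraic over that subfield.
\end{proof}

\begin{lemma}\label{abel}
Let $N\ge2$ and $\mu\in\frac1N+\mathbb Z$. Let $g(x)$ be holomorphic in $x$ and in some parameters, and independent of $E$. Suppose that $\int_{x_0}^xg(x')(E-x')^\mu\,\dd x'$ is algebraic in $E$ over the meromorphic functions of $x$ and the parameters. Then $g$ is a polynomial in $x$ plus a finite sum of terms
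\[
c\,(x-x_*)^{-\mu-2-l},\qquad l=0,1,2,\dots
\]
The constants $c$, $x_*$ and the coefficients of the polynomial are holomorphic in the parameters on a smaller domain.
\end{lemma}

\begin{proof}
Let $K$ be the field of rational functions of $E$ over those meromorphic functions, and let $\varrho=(E-x)^\mu$. The normalized trace of the integral down to $K(\varrho)$ is a primitive of $g\varrho$ in $K(\varrho)=\bigoplus_{i=0}^{N-1}K\varrho^i$. Each summand is stable under $\partial_x$, so there is a primitive $R\,(E-x)^{\mu+1}$ with $R\in K$. Thus
\begin{equation}\label{R}
(E-x)\,\partial_xR-(\mu+1)R=g .
\end{equation}
Shrink the domain so that the poles of $R$ in $E$, and its partial fraction coefficients, are holomorphic.

A pole of order $M$ at $E=x$ would give a pole of the left side of~\eqref{R}, because $M-\mu-1\neq0$. Any other pole whose position depends on $x$ would give a pole of order $M+1$. So the poles $x_*$ do not depend on $x$, and
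\[
R=\sum_{k\ge0}a_k(x)E^k+\sum_{x_*}\sum_{k\ge1}\frac{r_{*,k}(x)}{(E-x_*)^k},
\]
with finite sums. Comparing coefficients in~\eqref{R} gives
\[
a_k'=xa_{k+1}'+(\mu+1)a_{k+1},\qquad (x-x_*)\,r_{*,k}'+(\mu+1)\,r_{*,k}=r_{*,k+1}' ,
\]
together with $g=-xa_0'-(\mu+1)a_0+\sum_{x_*}r_{*,1}'$. By descending induction on $k$, each $a_k$ is a polynomial and each $r_{*,k}$ is a combination of the powers $(x-x_*)^{-\mu-1-l}$ with $l\ge0$. The lemma follows.
\end{proof}

\subsection{Proof of the classification}

Assume that $H$ is maximally superintegrable. The first two steps hold for all $N\ge3$.

\medskip\noindent\emph{Step 1: first order in $V$.} We use (A) and write $z_j[V]$ to show the dependence on the potential. The rescaled equation $H=E$ contains $V$ only through $\tau V$, where $\tau=\eps^{2N}$. If $\tau$ is regarded as an independent parameter, then $\cD=\cD_0(E-\tau V)+O(\eps)$. By~\eqref{flow}, the part of $z$ of degree $k$ in $V$ therefore starts at order $\eps^{\beta+2Nk}$, with coefficient
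\[
Y_k[V]=\int(-\partial_\xi,\partial_\theta)\Bigl(\frac{(-V)^k}{k!}\,\partial_E^k\cD_0\Bigr)\dd t .
\]
The integral is taken from $u_0$ to $u$ at fixed $y$, and $\dd t=-\dd u/(2u)$. The $\theta$-component of $Y_k[V]$ is a nonzero constant times
\begin{equation}\label{Yk}
\partial_\xi\Lambda\int_{u_0}^uV^k\,(E-u\Lambda)^{\frac1N-k-1}\,\dd u .
\end{equation}

We have $z_{\beta+2N}[V]=z_{\beta+2N}[0]+Y_1[V]$. The case $V=0$ is maximally superintegrable by Theorem~\ref{centr}, so Lemma~\ref{alg} shows that $Y_1[V]$ is algebraic in $E$. Apply Lemma~\ref{abel} to~\eqref{Yk} with $k=1$ and $x=u\Lambda$, and fix a generic $\xi$. This gives
\begin{equation}\label{form}
V=\sum_{j\ge0}W_j(\theta)u^j+\sum_{u_*}V_*,\qquad V_*=\sum_{l\ge0}c_{*,l}(\theta)\bigl(u-u_*(\theta)\bigr)^{-\frac1N-l},
\end{equation}
with finite sums. After shrinking the domain, the $u_*(\theta)$ are distinct, and each of them vanishes either identically or nowhere.

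The $\xi$-component of $Y_1[V]$ is the sum of a multiple of the integral just used and a nonzero constant times
\begin{equation}\label{second}
\int_{u_0}^u\frac{\partial_\theta V}{u}\,(E-u\Lambda)^{\frac1N-1}\,\dd u .
\end{equation}
So~\eqref{second} is algebraic in $E$ as well.

\medskip\noindent\emph{Step 2: the fractional terms vanish.} Continuation around one point $u_*$ multiplies $V_*$ by $\omega=\mathrm e^{-2\pi\ii/N}$ and leaves the other terms of~\eqref{form} unchanged. By Lemma~\ref{cont}(i), the potential $V+(\zeta-1)V_*$ is maximally superintegrable for the three distinct values $\zeta=1,\omega,\omega^2$.

The coefficient $z_{\beta+4N}[V+(\zeta-1)V_*]$ is a polynomial of degree at most two in $\zeta$, and its $\zeta^2$ coefficient is $Y_2[V_*]$. By Lemma~\ref{alg} and interpolation, $Y_2[V_*]$ is algebraic in $E$.

By~\eqref{Yk} and Lemma~\ref{abel}, $V_*^2$ is then a polynomial in $u$ plus powers with exponents in $-\frac1N+\mathbb Z$. Continuation around $u_*$ multiplies each of these terms by $1$ or $\omega$, but it multiplies $V_*^2$ by $\omega^2$. Hence $V_*=0$, and $V=\sum_{j=0}^kW_j(\theta)u^j$.

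Now apply Lemma~\ref{abel} to~\eqref{second}. The rational function $\partial_\theta V/u$ cannot contain fractional powers, so it is a polynomial in $u$. Thus $W_0$ is constant.

\medskip\noindent\emph{Step 3: the degree is at most one.} Suppose that $k\ge2$ and $W_k\not\equiv0$. Since $N\ge5$, we have $(N-2)(k-1)-2>0$, so (B) applies. The $\theta$-component of $z_\beta$ is a nonzero constant times
\[
\partial_\xi\Lambda\int_{u_0}^u\bigl(E-\varphi(u)\bigr)^{\frac1N-1}\dd u,\qquad\varphi=\Lambda u+W_ku^k .
\]
Take $x=\varphi(u)$ as the variable. By Lemmas~\ref{alg} and~\ref{abel}, $\dd u/\dd x$ is a polynomial in $x$ plus terms $c\,(x-x_*)^{-1-\frac1N-l}$ with $l\ge0$. Near any point $x_1$, every branch of such a function is either bounded or grows faster than $|x-x_1|^{-1}$.

On the other hand, $\varphi$ has a simple critical point whenever $\Lambda W_k\ne0$. If $x_1$ is its critical value, the continuation of $\dd u/\dd x$ to that point grows exactly like $|x-x_1|^{-1/2}$. This is a contradiction.

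Therefore $V=W_0+W_1(\theta)/\bq^2$ on an open set. By analyticity, $V-W_0$ is homogeneous of degree $-2$ on all of $\Omega$. This proves Theorem~\ref{class} for $N\ge5$.

\subsection{Exceptional systems for $N=3$ and $N=4$}

The exponent $\beta$ in (B) vanishes for $(N,k)=(4,2)$ and $(3,3)$, and both cases produce exceptions. Take $d=2$, let $\Omega$ be a sector with polar angle $\theta$, and write $L=\xi$. For a central potential, $L$ is conserved and
\[
\dot u=-2u\,\partial_DH,\qquad \dot D=2u\,\partial_uH,\qquad\dot\theta=2uL .
\]

For $N=4$ consider
\[
H=\bp^2+\tfrac14(\bq\cdot\bp)^4+|\bq|^{-4}.
\]
The function $v=2u+D^2+L^2$ satisfies $\dot D=2uv$ and $\dot v=4uL^2D$. Hence
\[
\mathrm e^{-\sqrt2\,\theta}\bigl(2u+D^2+L^2+\sqrt2\,LD\bigr)
\]
is a quadratic integral.

For $N=3$ consider
\[
H=\bp^2-\tfrac23(\bq\cdot\bp)^3-\tfrac13|\bq|^{-6}.
\]
The function $v=u-D$ satisfies $\dot v=2u(v^2-L^2)$, so $\mathrm e^{-2\theta}(v-L)/(v+L)$ is conserved. We also have $H+\frac23L^3=\frac23(v^3+L^3)-u(v^2-L^2)$. Multiplying these two constants of the motion gives the cubic integral
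\[
\mathrm e^{-2\theta}(v-L)\Bigl(\tfrac23(v^2-vL+L^2)-u(v-L)\Bigr).
\]

Both integrals depend on $\theta$, so they are independent of $H$ and $L$. They are analytic on any sector, although not single-valued around the origin. Neither potential is a constant plus a homogeneous function of degree $-2$. This completes the proof of Theorem~\ref{class}.\hfill$\square$

\section{Quantum symmetry algebra and eigenfunctions}\label{s5}

We now return to the quantum system, first with $d=2$ and $V=0$. Put $L=L_{12}$, $q_\pm=q_1\pm\ii q_2$ and $p_\pm=p_1\pm\ii p_2$, and let $G[x,x']=(G(x)-G(x'))/(x-x')$. Since $\bq\cdot\bp$ and $L$ commute, we can define
\[
K_\pm=\bigl(p_\pm+G[\bq\cdot\bp,\pm\ii L]\,q_\pm\bigr)\,p_\pm .
\]

\begin{proposition}\label{algebra}
For every $N$, the operators $K_\pm$ commute with $H$ and satisfy
\[
[L,K_\pm]=\pm2\hbar K_\pm,\qquad K_+K_-=\Phi(H,L),\qquad K_-K_+=\Phi(H,L+2\hbar),
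\]
where
\[
\Phi(H,L)=\bigl(H-G(\ii L)\bigr)\bigl(H-G(-\ii(L-2\hbar))\bigr).
\]
Every integral of $H$ is a linear combination of the monomials $L^aH^bK_\pm^c$.
\end{proposition}

\begin{proof}
From $\bp^2=p_+p_-$ and $q_\pm p_\mp=\bq\cdot\bp\mp\ii L$ we get
\[
H-G(\pm\ii L)=\bigl(p_\pm+G[\bq\cdot\bp,\pm\ii L]\,q_\pm\bigr)p_\mp .
\]
Hence $K_\pm=(H-G(\pm\ii L))\,T^{\pm1}$ with $T=p_+p_-^{-1}$. The element $T$ commutes with $P$ and $D$, and $TL=(L-2\hbar)T$. This gives all the relations.

Every Killing tensor of the plane is a polynomial in $p_1$, $p_2$ and $L$~\cite{Thompson}. By induction on the order, the same holds for every element of $Z(\bp^2)$. So $Z_{2m}$ is spanned by the $L^a(\bp^2)^bp_\pm^{2c}$ with $b+c=m$. These are the top weight components of the $L^aH^bK_\pm^c$. The last claim follows from Lemma~\ref{top} by induction on the top weight.
\end{proof}

Set $\hbar=1$, $\mathcal K=L/2$ and $\mathcal K_\pm=K_\pm/2$. Then
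\[
\mathcal K_+\mathcal K_-=\tfrac14\bigl(H-G(2\ii\mathcal K)\bigr)\bigl(H-G(-2\ii(\mathcal K-1))\bigr).
\]
This is the factorized structure function obtained in~\cite{CHLMB} for $N\le5$ and conjectured there for all $N$. The commutator $[K_+,K_-]$ has degree $2N-1$ in $L$, in agreement with the classical algebra of~\cite{Review}.

The conditions used in~\cite{CHLMB} for a representation of dimension $n+1$ centred at $\mathcal K=0$ require the structure function to vanish at $\mathcal K=-n/2$ and $\mathcal K=n/2+1$. Both conditions reduce to
\[
E=G(-\ii n)\qquad\text{or}\qquad E=G(\ii(n+2)).
\]
These are the spectra of types I and II, now valid for every $N$. The first type is realized by explicit eigenfunctions, also in any dimension and with centrifugal terms.

\begin{proposition}
Let $V=\sum_i\lambda_i/q_i^2$ with $\lambda_i=\hbar^2a_i(a_i-1)$, on the positive orthant. Suppose that the numbers $E_k=G\bigl(-\ii\hbar(2k+\sum_ia_i)\bigr)$, $k\ge0$, are distinct. Then $H$ is diagonalizable on the space $q_1^{a_1}\cdots q_d^{a_d}\,\mathbb C[q_1^2,\dots,q_d^2]$, and its eigenvalues are the $E_k$, with multiplicities $\binom{k+d-1}{d-1}$. The eigenfunctions are
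\[
\sum_{j=0}^k\frac{P^j\phi}{(E_k-E_{k-1})\cdots(E_k-E_{k-j})},
\]
where $\phi$ is any homogeneous element of that space of degree $2k+\sum_ia_i$.
\end{proposition}

\begin{proof}
The operator $p_i^2+\lambda_i/q_i^2$ kills $q_i^{a_i}$. So $P$ preserves the space and lowers $k$ by one, while $G(\bq\cdot\bp)$ acts on the $k$th homogeneous part as $E_k$. The formula follows by substitution, and these functions span the space by triangularity.
\end{proof}

These are algebraic statements. We make no claim about self-adjoint realizations of $H$.

\section{Conclusions and outlook}

For homogeneous potentials of degree $-2$, Theorem~\ref{main} reduces the classical and quantum integrals of~\eqref{H} to those of the conformal system $\bp^2+V$. For centrifugal potentials this gives the closed formula~\eqref{Ii}, in any dimension and with the optimal order. Theorem~\ref{class} shows that, for $N\ge5$, this construction accounts for every maximally superintegrable classical potential. The following questions remain open.
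\begin{itemize}
\item Theorem~\ref{class} is proved only in the classical case. Its proof uses the equations of motion, and we have not excluded nonhomogeneous quantum potentials.
\item For $N=3$ and $N=4$, the proof shows that $V$ must be a polynomial in $1/\bq^2$, of degree at most $3$ and $2$ respectively, with coefficients depending on the angles. We have not listed all the exceptions, nor decided whether any has integrals that are single-valued around the origin.
\item The maximally superintegrable conformal systems, to which Theorem~\ref{class} reduces the problem, are not classified here. Nor have we treated the extensions to nonconstant curvature and to deformed coalgebras proposed in~\cite{BGH}.
\end{itemize}

\end{document}
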